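\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp Gradient Estimates for the CR Heat Equation on Complete Pseudo-Hermitian Manifolds with Bounded Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove local and global Li--Yau estimates for the CR heat equation under a lower Ricci bound and a bound on the pseudo-Hermitian torsion, with no assumption on the derivatives of the torsion. The coefficient $\delta$ of the time derivative may be any number greater than $1$, and the remainder is of order $(\delta-1)^{-3/2}$. The exponent $3/2$, which exceeds the Riemannian exponent $1$, is optimal in every dimension. As applications we obtain a Harnack inequality and a heat kernel lower bound with leading exponent $d_{cc}^2/4t$.
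\end{abstract}

\section{Introduction}

On a complete $n$-dimensional Riemannian manifold with $Ric\geq -K$, Li and Yau \cite{LY} showed that positive solutions of the heat equation satisfy
\[
\frac{|\nabla u|^2}{u^2}-\delta\frac{u_t}{u}\leq \frac{n\delta^2}{2t}+\frac{n\delta^2K}{2(\delta-1)} \tag{1.1}
\]
for every $\delta>1$. The behaviour of this estimate as $\delta\to1$ determines how accurately the resulting Harnack inequality reproduces the Gaussian exponent $d^2/4t$.

For subelliptic operators, an inequality of this kind goes back to Cao and Yau \cite{CaY}, who treated sums of squares of step two on closed manifolds, with $\delta$ large. Three-dimensional Sasakian manifolds were studied in \cite{BBBQ,CKL}. On complete Sasakian manifolds of dimension $2m+1$ with nonnegative Ricci curvature, Baudoin and Garofalo \cite{BG} obtained $\delta=1+3/m$, and Qian \cite{Q} obtained every $\delta>1+2/m$. For gradient estimates on contact manifolds with torsion, see \cite{BW,YZZ}. Recently Baudoin and Yang \cite{BY} characterized the Dirichlet spaces on which a Li--Yau inequality holds for some $\delta$.

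The result closest to ours is due to Dong, Ren and Zhao \cite{DRZ}. They consider the CR heat equation
\[
u_t=\Delta_bu \tag{1.2}
\]
on a complete noncompact pseudo-Hermitian manifold $(M^{2m+1},HM,J,\theta)$ with
\[
Ric_b+2(m-2)Tor_b\geq-k,\qquad |A|\leq k_1\qquad (k,k_1\geq 0), \tag{1.3}
\]
and they assume in addition that $|\nabla_bA|\leq k_1$. For $\delta>1+18/m$ they bound $|\nabla_bu|^2/u^2-\delta u_t/u$ by $C(m,k,k_1,\delta)(1+1/t)$, both globally and on Riemannian balls of radius at least $1$.

In this paper we remove the hypothesis on $\nabla_bA$, reach every $\delta>1$, and find the optimal order of the remainder under (1.3). This order turns out to differ from the one in (1.1).

The proof has two parts. In \S3 we use the auxiliary function of \cite{CaY,DRZ}, but we keep the torsion in divergence form and replace the maximum principle by integration against the heat kernel. This gives a rough estimate, for one large $\delta$, which does not involve $\nabla_bA$. In \S4 we integrate the Bochner formulas along heat kernel bridges, as in the semigroup method of Bakry and Ledoux \cite{BL} (see also \cite{CCG}). The main new step is a bound for the Fisher information of a bridge in the Reeb direction. It shows that the Reeb derivative of $\ln u$ is almost constant once the bridge is conditioned on a later position, and this controls the mixed term of the CR Bochner formula.

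Throughout, $M$ is connected and may be compact. We write $B_{cc}(x,R)$ for the balls of the Carnot--Carath\'eodory distance $d_{cc}$.

\begin{theorem}
Let $(M^{2m+1},HM,J,\theta)$ be a complete pseudo-Hermitian manifold satisfying (1.3). Let $u$ be a positive solution of (1.2) on $B_{cc}(x,R)\times(0,t]$, where $R,t>0$. Then for every $1<\delta\leq2$ we have, at $(x,t)$,
\[
\frac{|\nabla_bu|^2}{u^2}-\delta\frac{u_t}{u}\leq C\left(\frac1t+\frac{k+R^{-2}}{\delta-1}+\frac{k_1}{(\delta-1)^{3/2}}\right), \tag{1.4}
\]
where $C$ depends only on $m$.
\end{theorem}

For $\delta>2$ one multiplies the case $\delta=2$ by $\delta/2$. A Carnot--Carath\'eodory ball lies in the Riemannian ball of the same radius, so Theorem 1.1 contains \cite[Theorem 1.1]{DRZ}. The global estimate is the limit $R\to\infty$.

\begin{theorem}
Let $M$ be as in Theorem 1.1 and let $u$ be a positive solution of (1.2) on $M\times(0,\infty)$. Then for every $1<\delta\leq2$,
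\[
\frac{|\nabla_bu|^2}{u^2}-\delta\frac{u_t}{u}\leq C(m)\left(\frac1t+\frac{k}{\delta-1}+\frac{k_1}{(\delta-1)^{3/2}}\right). \tag{1.5}
\]
\end{theorem}

If $k=k_1=0$ one may let $\delta\to1$. In general the exponent $3/2$ cannot be lowered.

\begin{theorem}
For each $m\geq1$ there is $c>0$ with the following property. For every $\delta\in(1,1+c)$ there are a complete pseudo-Hermitian manifold $M^{2m+1}$ satisfying (1.3) with $k=k_1=1$, a positive solution $u$ of (1.2) on $M\times(0,\infty)$, and a point of $M$ at which
\[
\frac{|\nabla_bu|^2}{u^2}-\delta\frac{u_t}{u}\geq\frac{c}{(\delta-1)^{3/2}}\qquad\text{for all }t>0.
\]
If $|\nabla_bA|\leq1$ is also required, the same holds with $7/6$ in place of $3/2$.
\end{theorem}

Thus the exact analogue of (1.1) is false even under the hypotheses of \cite{DRZ}. Our last result concerns the Harnack inequality and the heat kernel $p_t(x,y)$ of (1.2).

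\begin{theorem}
Let $M$ and $u$ be as in Theorem 1.2, let $x,y\in M$, and put $d=d_{cc}(x,y)$. There is $C=C(m)$ such that for all $t,s>0$,
\[
u(x,t)\leq u(y,t+s)\Big(1+\frac st\Big)^{C}\exp\Big(\frac{d^2}{4s}+C\big((k+k_1)s+\sqrt k\,d+k_1^{2/5}d^{6/5}s^{-1/5}\big)\Big). \tag{1.6}
\]
Moreover, if $(k+k_1)t\leq1$, then
\[
p_t(x,y)\geq\frac{(1+d^2/t)^{-C}}{C\,Vol(B_{cc}(x,\sqrt t))}\exp\Big(-\frac{d^2}{4t}-C\sqrt k\,d-Ck_1^{2/5}d^{6/5}t^{-1/5}\Big). \tag{1.7}
\]
\end{theorem}

\section{CR Bochner formulas and commutation relations}

We use the conventions of \cite[\S2]{DRZ}; see \cite{DT} for background. The Reeb field is $\xi$, and $f_0=\xi f$. All gradients below are horizontal, so we write $\nabla$ and $\Delta$ for $\nabla_b$ and $\Delta_b$. We write $X\cdot Y$ for the Levi metric, and $\nabla^2f(X,Y)=\nabla_X\nabla f\cdot Y$ for the horizontal Tanaka--Webster Hessian. Put
\[
d=d_{cc},\quad B=B_{cc},\quad V(x,r)=Vol(B(x,r)),\quad K=k+k_1 .
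\]
Integrals over $M$ and divergences refer to $\theta\wedge(d\theta)^m$. Closed balls are compact, and $d$-Lipschitz functions have bounded weak horizontal gradient. The letters $c,C$ denote positive constants depending only on $m$.

Replacing $\theta$ by $\theta/\tau$, with $\tau>0$ constant, divides $t$ and $d^2$ by $\tau$ and multiplies $\Delta,\xi,k,k_1$ by $\tau$. We call this \emph{rescaling by $\tau$}.

We regard $A$ and $\mathcal R=Ric_b+2(m-2)Tor_b$ also as symmetric endomorphisms of $HM$. Since $Ric_b$ commutes with $J$, $AJ=-JA$ and $Tor_b=-JA$, we have $\mathcal RJ-J\mathcal R=-4(m-2)A$. The relation $\nabla^2f(X,Y)-\nabla^2f(Y,X)=-2f_0\,JX\cdot Y$ gives
\[
\dv(J\nabla f)=2mf_0,\qquad |\nabla^2f|^2\geq\frac{(\Delta f)^2}{2m}+2mf_0^2 . \tag{2.1}
\]
We also need the Ricci identities behind the CR Bochner formulas (\cite{Gr,DT}, \cite[(2.8), (2.9)]{DRZ}):
\begin{align*}
\Delta\nabla f-\nabla\Delta f&=\mathcal R\nabla f-4J\nabla f_0, \tag{2.2}\\
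\Delta f_0-(\Delta f)_0&=2\dv(A\nabla f). \tag{2.3}
\end{align*}
In (2.2), $\Delta$ acts on vector fields as the horizontal connection Laplacian.

Now let $u>0$ solve (1.2), and put $f=\ln u$ and $L=\Delta+2\nabla f\cdot\nabla$. Then $f_t=\Delta f+|\nabla f|^2$, and $u(\partial_t-L)\phi=(\partial_t-\Delta)(u\phi)$ for every function $\phi$. Hence
\begin{gather*}
(\partial_t-L)f_t=0,\qquad(\partial_t-L)f_0=-2u^{-1}\dv(A\nabla u), \tag{2.4}\\
(\partial_t-L)|\nabla f|^2=-2|\nabla^2f|^2-2\mathcal R\nabla f\cdot\nabla f-8J\nabla f\cdot\nabla f_0 . \tag{2.5}
\end{gather*}
As in \cite{CaY,DRZ}, we add a subquadratic function of $f_0$ to $|\nabla f|^2$. Set
\[
\Phi(z)=(1+z^2)^{3/5},\qquad F=|\nabla f|^2+\Phi(f_0),\qquad G=1+|\nabla^2f|^2 .
\]
We always evaluate $\Phi$ and its derivatives at $f_0$. By (2.1),
\[
\Phi\leq G^{3/5},\qquad|\Phi'|\leq CG^{1/10},\qquad cG^{-2/5}\leq\Phi''\leq C. \tag{2.6}
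\]

\begin{lemma}
Assume (1.3) with $K\leq1$, and put $W=-2\Phi'A\nabla f$. Then $|W|\leq CG^{1/10}|\nabla f|$, and there is $C_0=C_0(m)$ such that
\[
(\partial_t-L)F\leq2-2G-\tfrac12\Phi''|\nabla f_0|^2+C_0G^{2/5}|\nabla f|^2+\dv W. \tag{2.7}
\]
\end{lemma}

\begin{proof}
By (2.4),
\[
(\partial_t-L)\Phi=-\Phi''|\nabla f_0|^2+\dv W+2\Phi''A(\nabla f,\nabla f_0)-2\Phi'A(\nabla f,\nabla f).
\]
Add (2.5). The two terms linear in $\nabla f_0$ are together at most $\frac12\Phi''|\nabla f_0|^2+C|\nabla f|^2/\Phi''$. Now apply (2.6).
\end{proof}

\section{A rough Li--Yau type gradient estimate}

In \S\S3--5, $M$ is complete and satisfies (1.3). We begin with an integral estimate.

\begin{lemma}
Let $K\leq1$ and let $u>0$ solve (1.2) on an open set of space-time. Let $\zeta$ be Lipschitz with compact support in that set, with $0\leq\zeta\leq1$ and $|\nabla\zeta|+|\zeta_t|\leq10$. Then
\[
\iint\zeta^{10}u\,\big(G+|\nabla f|^4+\Phi''|\nabla f_0|^2\big)\leq C\iint_{\{\zeta>0\}}u .
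\]
\end{lemma}

\begin{proof}
Put $\eta=\zeta^{10}$, and let $\Sigma\geq1$ be the expression in parentheses. Multiply (2.7) by $\eta u$ and integrate. The left side becomes
\[
\iint u\big(-\eta_tF+\nabla\eta\cdot(\nabla F+F\nabla f)\big),
\]
and the last term becomes $-\iint uW\cdot(\nabla\eta+\eta\nabla f)$. By (2.6), each of $F$, $|\nabla F|$, $F|\nabla f|$, $G^{2/5}|\nabla f|^2$ and $|W|(1+|\nabla f|)$ is at most $C\Sigma^{9/10}$. Therefore
\[
\iint\eta u\,(G+\Phi''|\nabla f_0|^2)\leq C\iint u(\eta\Sigma)^{9/10}.
\]
In addition,
\[
\iint\eta u|\nabla f|^4=-\iint u\dv(\eta|\nabla f|^2\nabla f)\leq C\iint\eta u|\nabla f|^2G^{1/2}+C\iint u(\eta\Sigma)^{9/10}.
\]
Together these give $\iint u\eta\Sigma\leq C\iint u(\eta\Sigma)^{9/10}$, and H\"older's inequality finishes the proof.
\end{proof}

Let $K\leq 1$ and $v=p_s(x,\cdot)$, so that $\int v\leq1$. For $\tau\leq1$, rescale by $\tau$ and apply Lemma 3.1 with cut-offs exhausting $M$. This gives $\int_\tau^{2\tau}\!\int v|\nabla\ln v|^4\leq C/\tau$. By H\"older's inequality on dyadic intervals,
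\[
\int_0^1\!\!\int v|\nabla\ln v|^{9/5}\leq C\sum_{j\geq 0}2^{-j/10}\leq C. \tag{3.1}
\]

\begin{proposition}
There is $\delta_0=\delta_0(m)$ such that, if $Kr^2\leq1$ and $u>0$ solves (1.2) on $B(x,r)\times(t-r^2,t]$, then at $(x,t)$
\[
|\nabla f|^2+|f_0|\leq\delta_0f_t+Cr^{-2}. \tag{3.2}
\]
\end{proposition}

\begin{proof}
We may assume $r=t=1$. Put $\delta_0=1+2C_0$ and $Q=F-\delta_0f_t$. It suffices to show that $Q(x,1)\leq C$. We have
\[
Q+2C_0|\nabla f|^2=\Phi-\delta_0\Delta f\leq G^{3/5}+CG^{1/2}.
\]
So on $\{Q\geq0\}$ we obtain from (2.4) and (2.7)
\[
(\partial_t-L)Q\leq C-G+\dv W,\qquad Q+|\nabla f|^2\leq CG^{3/5},\qquad|W|\leq CG^{2/5}. \tag{3.3}
\]

Let $\zeta=(1-2d(x,\cdot)-2(1-t))_+$ for $t\leq 1$, and let $\zeta^{100}Q$ attain its maximum at $(x_0,t_0)$. We may assume that this maximum is at least $4$. Put $N=Q(x_0,t_0)$ and $\zeta_*=\zeta(x_0,t_0)$. Then $N\geq\max\{4,Q(x,1)\}$ and $\zeta_*\geq N^{-1/100}$. On the compact set
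\[
D=\{t\leq t_0,\ d(x_0,\cdot)+t_0-t\leq\zeta_*/4\}
\]
we have $\zeta\geq\zeta_*/2$, and so $Q\leq2^{100}N$. Put
\[
\Psi=2^{102}N\zeta_*^{-1}\big(d(x_0,\cdot)+t_0-t\big),\qquad\text{so that}\quad|\nabla\Psi|+|\Psi_t|\leq CN^{1.01}.
\]
The function $Q-\Psi$ is nonpositive where $d(x_0,\cdot)+t_0-t=\zeta_*/4$. Let $N'\geq N$ be its maximum on $D$, attained at $(x_1,t_1)$. Define
\[
\phi=\big(1+(Q-\Psi-N')/\sqrt N\big)_+
\]
on $D$, and extend it by zero to $M\times[0,t_0]$. Then $\phi$ is Lipschitz, $0\leq\phi\leq1$ and $\phi(x_1,t_1)=1$. On $\{\phi>0\}$ we have $Q\geq N/2$, so (3.3) holds there and $N\leq CG^{3/5}$.

Multiply the first inequality in (3.3) by $v\phi^{20}$, where $v=p_{t_1-t}(x_1,\cdot)$, and integrate over $M\times[0,t_1]$. On $\{\phi>0\}$ the function $Q-\sqrt N\phi-\Psi$ is constant. Also $\iint\big(v(\phi^{21})_t+\nabla v\cdot\nabla\phi^{21}\big)=1$. Hence
\begin{align*}
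\frac{\sqrt N}{21}&+\iint v\big(20\sqrt N\phi^{19}|\nabla\phi|^2+\phi^{20}G\big)\\
&\leq C\iint v\phi^{20}G^{3/10}\big(N^{1.01}+\sqrt N|\nabla\phi|\big)\\
&\quad+C\iint v\,(G^{2/5}+N^{1.01})\big(\phi^{19}|\nabla\phi|+\phi^{20}|\nabla\ln v|\big).
\end{align*}
Since $N\leq CG^{3/5}$ on $\{\phi>0\}$, we have there
\begin{gather*}
G^{3/10}N^{1.01}+\sqrt NG^{3/5}+N^{-1/2}(G^{2/5}+N^{1.01})^2\leq CG^{19/20},\\
G^{2/5}+N^{1.01}\leq CG^{4/9}N^{0.27}.
\end{gather*}
We absorb the terms containing $\nabla\phi$ by the Cauchy--Schwarz inequality and find
\[
\frac{\sqrt N}{21}+\iint v\phi^{20}G\leq C\iint v\Big((\phi^{20}G)^{19/20}+\phi^{20}G^{4/9}N^{0.27}|\nabla\ln v|\Big).
\]
Young's inequality and (3.1) now give $\sqrt N\leq C+CN^{0.486}$. Thus $N\leq C$.
\end{proof}

If $\psi$ is any solution of (1.2) with $|\psi|\leq N$ on the cylinder of Proposition 3.2, then (3.2) applied to $2N\pm\psi$ gives
\[
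r|\nabla\psi|+r^2|\psi_t|\leq CN\qquad\text{at }(x,t). \tag{3.4}
\]
Integrating (3.2) along horizontal geodesics, as in \cite{LY}, gives the scale-invariant parabolic Harnack inequality on all balls of radius at most $K^{-1/2}$. By Saloff-Coste's theorem \cite{SC} (see also \cite{St} and \cite[Theorem A]{BY}), this implies volume doubling and Gaussian bounds at that scale, with constants depending only on the Harnack constant. Explicitly, for $Kt\leq2$ and all $r>0$,
\[
\frac{c\,e^{-Cd(x,y)^2/t}}{V(x,\sqrt t)}\leq p_t(x,y)\leq\frac{Ce^{-cd(x,y)^2/t}}{V(x,\sqrt t)},\qquad V(x,r)\leq Ce^{Cr/\sqrt t}V(x,\sqrt t). \tag{3.5}
\]

By the \emph{bridge from $x$ to $o$ of duration $T$} we mean the functions
\[
v=p_s(x,\cdot),\quad u=\frac{p_{T-s}(\cdot,o)}{p_T(x,o)},\quad f=\ln u,\quad g=\ln v,\quad\rho=uv\qquad(0<s<T).
\]
Thus $v_s=\Delta v$, and $u$ solves (1.2) in the variable $t=T-s$. The function $\rho$ is a probability density which moves from the Dirac mass at $x$ to the Dirac mass at $o$. For every smooth $\phi$,
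\[
(\rho\phi)_s=-\rho(\partial_t-L)\phi+\dv\big(\rho\phi\nabla(g-f)-\rho\nabla\phi\big). \tag{3.6}
\]
Pointwise bounds as in the next lemma are derived from a Li--Yau inequality in \cite[\S4]{BY}. We include a short proof.

\begin{lemma}
Let $f=\ln p_t(\cdot,o)$ and $d=d(y,o)$. If $Kt\leq2$, then at $(y,t)$
\[
f_t\geq c\frac{d^2}{t^2}-\frac Ct,\qquad|f_t|+|\nabla f|^2+|f_0|\leq C\Big(\frac{d^2}{t^2}+\frac1t\Big). \tag{3.7}
\]
If $Kt\leq1$ and $r^2(d^2/t^2+1/t)\leq1/10$, then
\[
\int_{t-r^2}^t\int_{B(y,r)}\big(r^4|\nabla^2f|^2+r^6|\nabla f_0|^2\big)\leq Cr^2V(y,r). \tag{3.8}
\]
\end{lemma}

\begin{proof}
Consider the bridge from $y$ to $o$ of duration $T=t$, with the notation above, and put $E=\partial_T\ln p_T(y,o)$. The semigroup property gives $E=\int v\Delta u=\int u\Delta v=-\int\rho\nabla f\cdot\nabla g$. By (3.2), $E\geq-C/T$ and
\[
\int\rho|\nabla f|^2\leq\delta_0E+\frac C{T-s},\qquad\int\rho|\nabla g|^2\leq\delta_0E+\frac Cs. \tag{3.9}
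\]
Testing $\rho_s=\dv(\rho\nabla(g-f))$ against $(d-d(y,\cdot))_+$ gives
\[
d\leq\int_0^T\!\!\int\rho(|\nabla f|+|\nabla g|)\leq CT\sqrt{E_+}+C\sqrt T .
\]
This proves the lower bound for $E$.

Next use (3.6) with $\phi=f$. The flux is integrable by (3.5) and (3.9). Since $(\partial_t-L)f=-|\nabla f|^2$ and $f=0$ at $(y,s=0)$,
\[
\int_0^{2T/3}\!\!\int\rho|\nabla f|^2\leq\sup f(\cdot,2T/3)\leq C(1+d^2/T).
\]
The same bound holds for $g$ on $[T/3,T]$. Integrating $2E\leq\int\rho(|\nabla f|^2+|\nabla g|^2)$ over $[T/3,2T/3]$ gives the upper bound for $E$. The rest of (3.7) follows from (3.2).

Finally, by (3.7), both $r^2|f_0|$ and the oscillation of $f$ are bounded on $B(y,2r)\times[t-2r^2,t+r^2]$. So (3.8) follows from Lemma 3.1, rescaled by $r^2$, and doubling.
\end{proof}

\section{Sharp Li--Yau type gradient estimates}

Fix a bridge from $x$ to $o$ of duration $T$, with $KT\leq1$. Put
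\[
\Lambda=\frac{d(x,o)^2}{T^2},\qquad h=\ln\rho=f+g,\qquad I_f=\int\rho f_0h_0,\qquad I_g=\int\rho g_0h_0 .
\]
Then $I_f+I_g=\int\rho h_0^2$ is the Fisher information of $\rho$ in the Reeb direction.

The following heuristic, which is not used in the proofs, explains the exponents. In time $\tau$ the bridge fluctuates in the Reeb direction by about $\Lambda^{1/2}\tau^{3/2}$. Because of the torsion, this changes its action by about $k_1\Lambda^{3/2}\tau^{5/2}$. So the torsion should be harmless for $\tau\leq k_1^{-2/5}\Lambda^{-3/5}$.

Each identity in the next two lemmas is the integral of a pointwise identity in horizontal divergence form. Its density, flux and source are bounded by a product of two heat kernels times a polynomial in the first derivatives of their logarithms and in $\nabla^2f,\nabla^2g,\nabla f_0,\nabla g_0$. This polynomial is at most quadratic in the last four quantities. By (3.5), (3.7) and (3.8), such terms are integrable over $M$ times any compact time interval on which they are defined. The divergences therefore integrate to zero, as one sees with Lipschitz cut-offs. Derivatives in $s$ are understood in the weak sense.

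\begin{lemma}
For every constant $a$,
\begin{align*}
\frac d{ds}\int\rho\Delta f&=-2\int\rho\big(|\nabla^2f|^2+\mathcal R\nabla f\cdot\nabla f+4J\nabla f\cdot\nabla f_0\big), \tag{4.1}\\
\frac d{ds}\int\rho(f_0-a)^2&=2\int\rho\big(|\nabla f_0|^2-2A(\nabla f,\nabla f_0)-2(f_0-a)A(\nabla f,\nabla g)\big), \tag{4.2}\\
\frac d{ds}I_f&=2\int\rho\big(|\nabla f_0|^2-h_0A(\nabla f,\nabla g)\\
&\qquad\qquad-A(\nabla f_0,2\nabla f-\nabla g)-A(\nabla g_0,\nabla f)\big). \tag{4.3}
\end{align*}
Moreover, if $\xi_x$ and $\xi_o$ denote the Reeb field in the two variables, then
\[
|(\xi_x+\xi_o)\ln p_T(x,o)|\leq Ck_1\big(1+d(x,o)^2/T\big). \tag{4.4}
\]
\end{lemma}

\begin{proof}
Since $\int\rho f_t=\int v\Delta u$ is constant, (4.1) follows from (2.5) and (3.6). Formula (4.2) follows from (2.4), (3.6) and one integration by parts. By (2.3),
\[
(u_0)_s=-\Delta u_0+2\dv(A\nabla u),\qquad(v_0)_s=\Delta v_0-2\dv(A\nabla v).
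\]
Hence
\[
\frac d{ds}\int u_0v_0=2\int\big(A(\nabla u_0,\nabla v)-A(\nabla v_0,\nabla u)\big),\qquad\frac d{ds}\int u_0v=-2\int A(\nabla u,\nabla v).
\]
Since $I_f=\int\rho f_0^2+\int u_0v_0$, the first formula and (4.2) give (4.3).

By (2.1), $\int u_0v=-\int uv_0$. This quantity tends to $\xi_x\ln p_T$ as $s\to0$ and to $-\xi_o\ln p_T$ as $s\to T$. So the left side of (4.4) is at most $2k_1\int_0^T\!\int\rho|\nabla f||\nabla g|$. We conclude with the Cauchy--Schwarz inequality on $M$, (3.9) and (3.7).
\end{proof}

We next express $I_f$ through the derivative of a mixed term, a device familiar from hypocoercivity \cite{V}. For $\sigma\geq0$ write $v^\sigma(\cdot,s)=v(\cdot,s-\sigma)$ and $g^\sigma=\ln v^\sigma$, and put
\[
P=|\nabla f|+|\nabla g^\sigma|,\qquad H=|\nabla^2f|+|\nabla^2g^\sigma| .
\]

\begin{lemma}
For $0<\epsilon<s<T$,
\[
4I_f=4\int f_0(uv^\epsilon)_0+\frac d{ds}\int_0^\epsilon\mathcal B_\sigma\,d\sigma-\int_0^\epsilon\mathcal E_\sigma\,d\sigma, \tag{4.5}
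\]
where $\mathcal B_\sigma$ and $\mathcal E_\sigma$ are functions of $s$ with
\begin{align*}
|\mathcal B_\sigma|+|\mathcal E_\sigma|\leq{}&C\int uv^\sigma\Big(H^2+|\nabla f_0|\big(P+PH+|\nabla g_0^\sigma|\big)\Big)\\
&+Ck_1\int uv^\sigma\Big(P|\nabla f_0|+P^2H+P^3|\nabla f+\nabla g^\sigma|\Big). \tag{4.6}
\end{align*}
\end{lemma}

\begin{proof}
Let $w=\int_0^\epsilon v^\sigma d\sigma$, so that $w_s=\Delta w=v-v^\epsilon$. Put $\omega=J\nabla w\cdot\nabla u$ and $\mathcal B(w)=\int f_0\omega$. By (2.1),
\[
\mathcal B(w)=-\int uJ\nabla w\cdot\nabla f_0-2m\int u_0w_0 .
\]
By (2.2),
\[
\omega_s=\dv Z-4(m-2)A(\nabla u,\nabla w)-4(\nabla u\cdot\nabla w_0+\nabla u_0\cdot\nabla w),
\]
where $Z\cdot X=J\nabla_X\nabla w\cdot\nabla u-J\nabla w\cdot\nabla_X\nabla u$. Note that
\[
(\nabla\omega-Z-2\omega\nabla f)\cdot X=2u\nabla^2f(X,J\nabla w).
\]
Using $f_0\nabla u=\nabla u_0-u\nabla f_0$ and (2.3), we also have
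\begin{align*}
\int f_0(\nabla u\cdot\nabla w_0+\nabla u_0\cdot\nabla w)={}&-\int f_0(u\Delta w)_0+2\int A(\nabla u_0,\nabla w)\\
&-\int\nabla f_0\cdot(u_0\nabla w+u\nabla w_0).
\end{align*}
Combine these formulas with $(f_0)_s=-Lf_0+2u^{-1}\dv(A\nabla u)$. The result is
\[
\frac d{ds}\mathcal B(w)=4\int f_0(u\Delta w)_0+\mathcal E(w),
\]
where
\begin{align*}
\mathcal E(w)=\int\Big(&2u\nabla^2f(\nabla f_0,J\nabla w)+4\nabla f_0\cdot(u_0\nabla w+u\nabla w_0)-8A(\nabla u_0,\nabla w)\\
&-4(m-2)f_0A(\nabla u,\nabla w)-2A\big(\nabla u,\nabla(J\nabla w\cdot\nabla f)\big)\Big).
\end{align*}
Both $\mathcal B$ and $\mathcal E$ are linear in $w$. So (4.5) holds with $\mathcal B_\sigma=\mathcal B(v^\sigma)$ and $\mathcal E_\sigma=\mathcal E(v^\sigma)$. To obtain (4.6), expand in terms of $f$ and $g^\sigma$, and use $|f_0|+|g_0^\sigma|\leq H$ and $J\nabla g^\sigma\cdot\nabla f=J\nabla g^\sigma\cdot(\nabla f+\nabla g^\sigma)$.
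\end{proof}

When $T$ and $\Lambda$ are large, the bridge is concentrated, at times of order $1$, in an annulus. Put $r=d(x,\cdot)$.

\begin{lemma}
There are constants $\alpha\geq1$ and $C_*\geq10\alpha$, depending only on $m$, with the following property. If $T,\Lambda\geq C_*$ and $\Omega=\{\alpha^{-1}\sqrt\Lambda\leq r\leq\alpha\sqrt\Lambda\}$, then for every $q\geq0$:
\begin{enumerate}
\item[(i)] $\int\rho\,r^{2q}\leq C_q(\Lambda s^2+s)^q$ for $0<s\leq4$, and $\int_{M\setminus\Omega}\rho\leq Ce^{-c\Lambda}$ for $1\leq s\leq4$.
\item[(ii)] $|\nabla f|^2+|\nabla g|^2+|f_0|+|g_0|\leq C(\Lambda+r^2)$ on $M\times[1,4]$, while $g_s\geq c\Lambda$ and $f_s\leq-c\Lambda$ on $\Omega\times[1,4]$.
\item[(iii)] For $0\leq\sigma\leq1$,
\[
\int_{1+\sigma}^4\int_{M\setminus\Omega}uv^\sigma(\Lambda+r^2)^q\big(1+H^2+|\nabla f_0|^2+|\nabla g_0^\sigma|^2\big)\leq C_qe^{-c\Lambda}.
\]
\item[(iv)] $\int_1^4\!\int\rho\,(|\nabla f_0|^2+|\nabla g_0|^2+h_0^2)\leq C\Lambda^3$.
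\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<s\leq4$. For large $C_*$, (3.7) gives $f_s(x,s)\leq-c\Lambda$ and $|\nabla f|\leq C(\sqrt\Lambda+r/T)$. Since $u(x,0)=1$,
\[
u\leq\exp\big(-c\Lambda s+C\sqrt\Lambda\,r+Cr^2/T\big).
\]
For large $T$, the last term is absorbed by the Gaussian factor of $v$ in (3.5). Hence $\rho\leq CV(x,\sqrt s)^{-1}e^{-cr^2/s}$ for $r\geq C\sqrt\Lambda\,s$. For the same reason we can fix $\alpha$, independently of $C_*$, so that
\[
u(\cdot,s)v(\cdot,s')\leq\frac C{V(x,1)}e^{-c(\Lambda+r^2)}\qquad\text{on }M\setminus\Omega,\quad s,s'\in[1,4]. \tag{4.7}
\]
These two bounds and the volume bound in (3.5) give (i). After enlarging $C_*$, (ii) follows from (3.7), because $d(\cdot,o)\geq T\sqrt\Lambda/2$ on $\Omega$.

For $j\geq1$, cover $B(x,j)\times[1,4]$, with bounded overlap, by parabolic cylinders of radius $c(\Lambda+j^2)^{-1/2}$. By (3.8),
\[
\int_1^4\!\!\int_{B(x,j)}\big(|\nabla^2f|^2+|\nabla^2g|^2+|\nabla f_0|^2+|\nabla g_0|^2\big)\leq C(\Lambda+j^2)^3e^{Cj}V(x,1).
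\]
Summing over annuli with (4.7) gives (iii). By (3.7), $\rho$ is comparable to a constant on each cylinder of radius $c\Lambda^{-1/2}$ that meets $\Omega\times[1,4]$. So (3.8) and (ii) bound the part of the integral in (iv) over $\Omega$, and (iii) bounds the rest.
\end{proof}

The next proposition improves $\Lambda^3$ to $\Lambda^{-1}$. It is the main step of the paper.

\begin{proposition}
Suppose that $KT\leq1$, $T,\Lambda\geq C_*$, $k\Lambda\leq8$ and $k_1\Lambda^{3/2}\leq8$. Then
\[
\int_2^3\!\!\int\rho\,h_0^2\leq\frac C\Lambda .
\]
\end{proposition}

\begin{proof}
For $0\leq\ell\leq1$ put $S_\ell=[2-\ell,3+\ell]$ and
\[
Y_\ell=1+\Lambda\int_{S_\ell}\int\rho\,\big(|\nabla f_0|^2+|\nabla g_0|^2+h_0^2\big).
\]
Fix $\ell<\ell'\leq1$, and put $\epsilon=(\ell'-\ell)/3$ and $Y=Y_{\ell'}$. In this proof $a\lesssim b$ means $a\leq C\epsilon^{-C}b$. By Lemma 4.3,
\[
Y\leq C\Lambda^4,\qquad\int\rho\,(|\nabla f|+|\nabla g|)^4\leq C\Lambda^2\quad(1\leq s\leq4). \tag{4.8}
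\]
Every estimate for $f$ below has a counterpart for $g$, obtained by exchanging $u$ and $v$ and reversing $s$.

\emph{Step 1.} Multiply (4.1) by $\chi(s)^2$, where $\chi$ is a cut-off supported in $S_{\ell'}$ and equal to $1$ on $S_{\ell+2\epsilon}$. Integration gives
\[
\iint\chi^2\rho|\nabla^2f|^2\leq\iint\chi\chi'\rho\Delta f+\iint\chi^2\rho\big(k|\nabla f|^2+4|\nabla f||\nabla f_0|\big).
\]
We absorb the first term on the right, and use (4.8) and $k\Lambda\leq 8$ for the second. This yields
\[
\int_{S_{\ell+2\epsilon}}\int\rho\,\big(|\nabla^2f|^2+|\nabla^2g|^2\big)\lesssim Y^{1/2}. \tag{4.9}
\]

\emph{Step 2.} We claim that if $\chi$ is smooth, is supported in $S_{\ell+\epsilon}$, and satisfies $|\chi|+|\chi'|\lesssim1$, then
\[
\Lambda\Big|\int\chi I_f\,ds\Big|+\Lambda\Big|\int\chi I_g\,ds\Big|\lesssim Y^{3/4}. \tag{4.10}
\]
Multiply (4.5) by $\Lambda\chi$, integrate in $s$, and move the derivative from $\mathcal B_\sigma$ to $\chi$. Then apply (4.6). By Lemma 4.3(ii) and (iii), the contribution of $M\setminus\Omega$ is $\lesssim1$. On $\Omega$, Lemma 4.3(ii) gives $P\leq C\sqrt\Lambda$ and
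\[
uv^\sigma\leq e^{-c\Lambda\sigma}\min\{\rho(\cdot,s),\rho(\cdot,s-\sigma)\}. \tag{4.11}
\]
So the first term on the right of (4.5) contributes $\lesssim\Lambda^3e^{-c\Lambda\epsilon}\lesssim1$.

For the other terms, let $\mu$ be the measure with density $\Lambda uv^\sigma$ on $\Omega\times S_{\ell+\epsilon}\times[0,\epsilon]$. By (4.11) and (4.9),
\[
\int d\mu\leq C,\qquad\int H^2d\mu\lesssim Y^{1/2},\qquad\int\big(|\nabla f_0|^2+|\nabla g_0^\sigma|^2\big)d\mu\leq\frac{CY}\Lambda .
\]
Moreover $\int uv^\sigma|\nabla f+\nabla g^\sigma|^2=-\int uv^\sigma(\Delta f+\Delta g^\sigma)$ on $M$. With Lemma 4.3(iii), this gives
\[
\int|\nabla f+\nabla g^\sigma|^2d\mu\leq C+C\int H\,d\mu\lesssim Y^{1/4}.
\]
The Cauchy--Schwarz inequality in (4.6) now yields
\[
\Lambda\Big|\int\chi I_f\,ds\Big|\lesssim Y^{1/2}+Y^{3/4}+\frac Y\Lambda+k_1\big(Y^{1/2}+\Lambda Y^{1/4}+\Lambda^{3/2}Y^{1/8}\big).
\]
By (4.8), $Y/\Lambda\leq CY^{3/4}$. Since $k_1\Lambda^{3/2}\leq8$, the claim follows.

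\emph{Step 3.} Take a smooth cut-off $\chi$ supported in $S_{\ell+\epsilon}$ and equal to $1$ on $S_\ell$. Since $I_f+I_g=\int\rho h_0^2$, (4.10) gives $\Lambda\iint\chi\rho h_0^2\lesssim Y^{3/4}$. From (4.3), (4.8), and (4.10) applied to $\chi'$,
\[
\Lambda\iint\chi\rho|\nabla f_0|^2\leq\Lambda\Big|\int\chi'I_f\,ds\Big|+Ck_1(\Lambda^{3/2}+\Lambda)Y^{1/2}\lesssim Y^{3/4}.
\]
The same holds for $g$. We have proved that
\[
Y_\ell\leq C(\ell'-\ell)^{-C}Y_{\ell'}^{3/4}\qquad(0\leq\ell<\ell'\leq1).
\]
Iterate this along $\ell_j=1-2^{-j}$. Since $Y_1<\infty$, we get $Y_0\leq\prod_{j\geq0}(C2^{Cj})^{(3/4)^j}\leq C$.
\end{proof}

We shall use twice the convexity of $|\nabla u|^2/u$, as in \cite{YZ}. If $u=\int u^z\,d\nu(z)$ with $u^z>0$ and $\nu\geq0$, then
\[
\frac{|\nabla u|^2}u\leq\int\frac{|\nabla u^z|^2}{u^z}\,d\nu(z). \tag{4.12}
\]

\begin{proposition}
If $KT\leq1$, then for all $x,o\in M$, with $\Lambda=d(x,o)^2/T^2$,
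\[
-\Delta_x\ln p_T(x,o)\leq C\Big(\frac1T+\sqrt{k\Lambda}+k_1^{2/5}\Lambda^{3/5}\Big). \tag{4.13}
\]
\end{proposition}

\begin{proof}
Rescale by $\tau=(4C_*/T+\sqrt{k\Lambda}+k_1^{2/5}\Lambda^{3/5})^{-1}$. Then
\[
T\geq4C_*,\qquad k\Lambda\leq1,\qquad k_1\Lambda^{3/2}\leq1,
\]
and we must bound the left side of (4.13) by $C$. If $\Lambda\leq4C_*$, this follows from (3.7). So assume $\Lambda\geq4C_*$.

Let $X_s$ be the Markov process starting at $x$ whose transition density from $(y,s)$ to $(z,s')$ is $p_{s'-s}(y,z)u(z,s')/u(y,s)$. The density of $X_s$ is $\rho$. For $\sigma\in[3,4]$ put
\[
f^z(y,s)=\ln p_{\sigma-s}(y,z).
\]
Conditioned on $X_\sigma=z$, the density of $X_s$ is that of the bridge from $x$ to $z$ of duration $\sigma$. In the expectations below, $z=X_\sigma$, and $f^z$ and $g$ are evaluated at $(X_s,s)$, where $0<s\leq1$. By (3.7) and Lemma 4.3(i),
\[
\mathbb E|\nabla f^z|^4\leq C\Lambda^2,\qquad\mathbb E|\nabla g|^4\leq C(\Lambda+1/s)^2. \tag{4.14}
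\]
For the same reason the function
\[
D(s)=\mathbb E\big(f_0^z-f_0(z,\sigma)\big)^2
\]
is bounded on $(0,1]$.

We first show that $D(1)\leq C/\Lambda$ for some $\sigma\in[3,4]$. With $y=X_1$, write
\[
f_0^z(y,1)-f_0(z,\sigma)=(\xi_y+\xi_z)\ln p_{\sigma-1}(y,z)-\xi_z\ln\big(p_{\sigma-1}(y,z)u(z,\sigma)\big).
\]
By (4.4), the first term has mean square at most $Ck_1^2\Lambda^2\leq C/\Lambda$.

Given $y$, the mean square of the second term is the Reeb Fisher information, at time $\sigma-1$, of the bridge from $y$ to $o$ of duration $T-1$. If $y\in\Omega$, then $d(y,o)^2/(T-1)^2\in[\Lambda/4,4\Lambda]$. So Proposition 4.4 applies to this bridge, and the integral of that mean square over $\sigma\in[3,4]$ is at most $C/\Lambda$.

In all cases, (3.7) bounds the second term by $C(\Lambda+r(y)^2+r(z)^2)$. By Lemma 4.3(i) and the Cauchy--Schwarz inequality, the event $y\notin\Omega$ therefore contributes at most $Ce^{-c\Lambda}$. Hence a suitable $\sigma$ exists, and we fix it.

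Apply (4.2) to the bridge from $x$ to $z$, with $a=f_0(z,\sigma)$. Integrate over $[s,1]$ and average over $z$. With (4.14) we obtain
\begin{align*}
D(s)+\int_s^1\mathbb E|\nabla f_0^z|^2&\leq D(1)+Ck_1^2\Lambda+Ck_1\int_s^1\sqrt{D(s')\Lambda(\Lambda+1/s')}\,ds'\\
&\leq C\Lambda^{-1}+C\Lambda^{-1/2}\sup_{(0,1]}\sqrt D .
\end{align*}
It follows that $\sup D\leq C/\Lambda$, and then that
\[
\int_0^1\mathbb E|\nabla f_0^z|^2\,ds\leq\frac C\Lambda . \tag{4.15}
\]

Finally, let $b(s)$ be the mean of $\Delta f^z$ along the bridge from $x$ to $z$. Multiply (4.1) for this bridge by $(1-s)^2$ and integrate over $[0,1]$. We use (2.1) and the inequality $-2(1-s)b-(1-s)^2b^2/m\leq m$, and then average over $z$. This gives
\[
-\mathbb E\,\Delta f^z(x,0)\leq m+\int_0^1\mathbb E\big(2k|\nabla f^z|^2+8|\nabla f^z||\nabla f_0^z|\big)ds\leq C,
\]
by (4.14) and (4.15). Since $p_T(\cdot,o)=\int p_\sigma(\cdot,z)p_{T-\sigma}(z,o)\,dz$, (4.12) gives $-\Delta_x\ln p_T(x,o)\leq-\mathbb E\,\Delta f^z(x,0)\leq C$.
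\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Let $\kappa=\kappa(m)\in(0,1/2)$ be a small constant, fixed below. Replace $R$ by $\min\{R/2,K^{-1/2}\}$. Then restrict $u$ to the time interval of length $T=\min\{t/2,\kappa^2R^2\}$ ending at $t$. These changes increase the right side of (1.4) by at most a factor $C$. So we may assume that $KR^2\leq1$, that $T\leq\kappa^2R^2$, and that $u$ is a smooth positive solution on $B(x,2R)\times[0,T]$. We must prove that at $(x,T)$
\[
\frac{|\nabla u|^2}u-\delta u_t\leq C\Big(\frac1T+\frac{k+R^{-2}}{\delta-1}+\frac{k_1}{(\delta-1)^{3/2}}\Big)u. \tag{4.16}
\]

\emph{Step 1: Dirichlet kernels.} Let $q$ be the Dirichlet heat kernel of $B(x,R)$. Let $d(x,z)\leq\kappa R$ and $0<s\leq T$. The difference $\psi=p(\cdot,z)-q(\cdot,z)$ is a nonnegative solution on $B(x,R)\times(0,s]$. By the maximum principle and (3.5), it is at most $CV(z,\sqrt s)^{-1}e^{-cR^2/s}$ there. If $\kappa$ is small, (3.4) and the lower bound in (3.5) give, at $(x,s)$,
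\[
\psi+\sqrt s\,|\nabla\psi|+s|\psi_s|\leq Ce^{-cR^2/s}p_s(x,z)\leq\tfrac12p_s(x,z).
\]
By (3.7), $s|\nabla\ln p|^2+s|\partial_s\ln p|\leq CR^2/s$ at that point. So replacing $p$ by $q$ changes $\Delta\ln p$ and $\partial_s\ln p$ by at most $C/s$.

Put $\Lambda=d(x,z)^2/s^2$, and suppose that either $s=T$ or $d(x,z)\geq\kappa R/2$. Then $1/s\leq1/T+C\sqrt\Lambda/R$. By (3.7) and (4.13),
\begin{align*}
|\nabla\ln q|^2-\delta\,\partial_s\ln q&=-\Delta\ln q-(\delta-1)\partial_s\ln q\\
&\leq C\Big(\frac1T+\sqrt{(k+R^{-2})\Lambda}+k_1^{2/5}\Lambda^{3/5}\Big)-c(\delta-1)\Lambda .
\end{align*}
By Young's inequality, every such kernel satisfies (4.16) at $(x,s)$.

\emph{Step 2: superposition.} We use a smooth form of balayage. Choose a smooth $\chi\geq0$ supported in $\{\kappa R/2<d(x,\cdot)<\kappa R\}$ and positive on $\{d(x,\cdot)=3\kappa R/4\}$. Choose a smooth cut-off $\eta$ supported in $B(x,\kappa R)$ and equal to $1$ on $B(x,3\kappa R/4)$. Let $u_j$ solve
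\[
\partial_tu_j=\Delta u_j+j\chi(u-u_j),\qquad u_j(\cdot,0)=\eta u(\cdot,0),
\]
on $B(x,R)$, with zero Dirichlet data. Let $Z$ be the diffusion generated by $\Delta$, and let $\tau$ be the minimum of $t$ and its exit time from $B(x,R)$. The Feynman--Kac formula gives
\[
(u-u_j)(y,t)=\mathbb E_y\Big[e^{-j\int_0^\tau\chi(Z_s)ds}\big(1-\eta(Z_\tau)\big)u(Z_\tau,t-\tau)\Big]\geq0 .
\]
So, by Duhamel's formula, $u_j$ is a positive superposition of the kernels treated in Step 1. Their Gaussian decay as $s\to0$ allows differentiation under the integral at $(x,T)$. By (4.12), $u_j$ satisfies (4.16).

If $y\in B(x,\kappa R/2)$, every path contributing to the expectation spends positive time in $\{\chi>0\}$. Hence $u-u_j$ decreases to zero on $B(x,\kappa R/2)\times(0,T]$, where it solves (1.2). By Dini's theorem and (3.4), its horizontal gradient and time derivative at $(x,T)$ also tend to zero. Thus $u$ satisfies (4.16).
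\end{proof}

Theorem 1.2 follows by letting $R\to\infty$.

\section{Harnack inequality and heat kernel estimates}

\begin{proof}[Proof of Theorem 1.4]
Let $0<\epsilon\leq1$ and $\delta=1+\epsilon$. Let $\gamma:[t,t+s]\to M$ be a horizontal curve from $x$ to $y$ with speed $d/s$. By (1.5), the derivative of $f=\ln u$ along $(\gamma(t'),t')$ satisfies
\[
f_t+\nabla f\cdot\dot\gamma\geq-\frac{\delta d^2}{4s^2}-C\Big(\frac1{t'}+\frac k\epsilon+\frac{k_1}{\epsilon^{3/2}}\Big).
\]
Put $\Lambda=d^2/s^2$ and integrate:
\[
\ln\frac{u(x,t)}{u(y,t+s)}\leq C\ln\Big(1+\frac st\Big)+\frac{d^2}{4s}+Cs\Big(\epsilon\Lambda+\frac k\epsilon+\frac{k_1}{\epsilon^{3/2}}\Big).
\]
The choice $\epsilon=\min\{1,(k/\Lambda)^{1/2}+(k_1/\Lambda)^{2/5}\}$ gives (1.6). If $\Lambda=0$ take $\epsilon=1$, and if $K=0$ let $\epsilon\to0$.

For (1.7), apply (1.6) to the solution $p(x,\cdot)$ between the times $t_1=t/(2+d^2/t)$ and $t$. We have $t-t_1\geq t/2$ and $d^2/(t-t_1)\leq d^2/t+1$. Also $p_{t_1}(x,x)\geq c/V(x,\sqrt t)$ by (3.5). This proves (1.7).
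\end{proof}

\section{Optimality of the exponent}

\begin{proof}[Proof of Theorem 1.3]
Write the Heisenberg group as $\{(x,y,z)\in\mathbb R^m\times\mathbb R^m\times\mathbb R\}$, with
\[
\theta=dz-2\sum y_jdx_j,\qquad X_j=\partial_{x_j}+2y_j\partial_z,\qquad JX_j=\partial_{y_j}.
\]
Fix a smooth function $\Psi(y,z)\geq0$ which vanishes only at $(0,0)$ and equals $1$ outside a compact set. For large real $n$ put $\varphi=n^{-4}\Psi$ and $\hat\theta=e^{2\varphi}\theta$.

All iterated horizontal derivatives of $\Psi$ are bounded. So the Webster metric of $\hat\theta$ is uniformly equivalent to that of $\theta$, and is complete. By the conformal transformation laws \cite{Le}, the torsion and the Ricci tensor of $\hat\theta$ are universal linear expressions in $\nabla^2\varphi$ and $\nabla\varphi\otimes\nabla\varphi$. Hence
\[
|\widehat{Ric}_b|+|\hat A|+|\hat\nabla_b\hat A|\leq Cn^{-4}. \tag{6.1}
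\]
The sub-Laplacian of $\hat\theta$ is $\hat\Delta=e^{-2\varphi}(\Delta+2m\nabla\varphi\cdot\nabla)$.

We construct a supersolution. Let $\chi(y,z)$ be a smooth compactly supported function equal to $1$ near $(0,0)$. With an independent variable $s\in\mathbb R$, put
\[
\psi(s,y,z)=\chi(y,z)\frac{1/3-zs}{1+s^2},\qquad\mathcal K=\psi_{ss}+4s\psi_z .
\]
The function $\mathcal K$ is bounded, and so are $\psi$ and all its derivatives. For $(y,z)$ near $(0,0)$ and all $s$,
\[
\mathcal K\leq\frac{2s^2-2/3}{(1+s^2)^3}-\frac{4s^2}{1+s^2}+C|z|\leq-\frac23+C|z| .
\]
Thus $\mathcal K\leq-1/2$ when $(y,z)$ lies in a fixed neighbourhood of $(0,0)$. Outside this neighbourhood $\Psi$ has a positive lower bound. So we can fix small $b,c_1>0$ such that $U=1+b\psi$ satisfies
\[
\tfrac12\leq U\leq2,\qquad b\mathcal K/U-2\Psi\leq-2c_1
\]
everywhere. Set $w=e^{n^3x_1}U(ny_1,y,z)$. A direct computation gives, uniformly on the group,
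\begin{align*}
\frac{\hat\Delta w}w&=e^{-2n^{-4}\Psi}\big(n^6+n^2b\mathcal K/U+O(n)\big)\\
&=n^6+n^2(b\mathcal K/U-2\Psi)+O(n)\leq\lambda:=n^6-c_1n^2
\end{align*}
for large $n$.

Let $u=e^{t\hat\Delta}w$, defined by the heat kernel of $\hat\theta$. Since $\hat\Delta w\leq\lambda w$, we have $u\leq e^{\lambda t}w$. So $u$ is a finite positive solution for all $t>0$. The semigroup property gives $u(\cdot,t+t')\leq e^{\lambda t'}u(\cdot,t)$, and hence $u_t\leq\lambda u$.

Translations in $x_1$ preserve $\hat\theta$ and $J$, so $\partial_{x_1}u=n^3u$. At the origin $X_1=\partial_{x_1}$ and $\varphi=0$. Therefore $|\hat\nabla u|^2/u^2\geq n^6$ there. Choose $n$ so that $\delta-1=c_1n^{-4}/2$. Then at the origin, for all $t>0$,
\[
\frac{|\hat\nabla u|^2}{u^2}-\delta\frac{u_t}u\geq n^6-\delta\lambda\geq\frac{c_1}2n^2 . \tag{6.2}
\]

Rescale by $\tau=cn^4$. By (6.1), condition (1.3) then holds with $k=k_1=1$. The right side of (6.2) becomes a constant multiple of $n^6$, that is, of $(\delta-1)^{-3/2}$.

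For the second assertion, note that rescaling multiplies $|\nabla_bA|$ by $\tau^{3/2}$. So the choice $\tau=cn^{8/3}$ also ensures $|\nabla_bA|\leq1$. The right side of (6.2) then becomes a constant multiple of $n^{14/3}$, that is, of $(\delta-1)^{-7/6}$.
\end{proof}

\begin{remark}
The factor $(\delta-1)^{-1}$ in front of $k$ and $R^{-2}$ in (1.4) is also optimal, already for Sasakian manifolds. For $k$, take the Sasakian space form over complex hyperbolic space, and the lift $\beta$ of a Busemann function, with $|\nabla\beta|=1$ and $\Delta\beta=-c\sqrt k$. Then use $u=\exp(\lambda\beta+(\lambda^2-c\sqrt k\lambda)t)$. For $R$, lift the solution $e^{\lambda^2t}K_0(\lambda|\cdot|)$ from $\mathbb R^2\setminus\{0\}$ to the Heisenberg group, where $K_0$ is the modified Bessel function, and evaluate at distance $R$ from the singular set. In both cases one optimizes over $\lambda$.
\end{remark}

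\begin{remark}
We have not determined the best constant $C(m)$. Under the additional hypothesis that $\nabla_bA$ is bounded, Theorems 1.2 and 1.3 place the optimal exponent of $(\delta-1)^{-1}$ in $[7/6,3/2]$. We do not know its value in that smaller class.
\end{remark}

\end{document}
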